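\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\roman*),itemsep=0mm}

\title{Return times for the two-dimensional border-collision normal form with a zero determinant at all parameter values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a zero determinant, the two-dimensional border-collision normal form reduces to a one-dimensional first return map whose pieces are labelled by return times. Simpson showed that, for a repelling focus, these times are the Farey denominators associated with some rational rotation number. We determine the return times and their order for all values of the traces and the remaining determinant. For any focus, the rotation number is the last Farey approximant to the rotation number of the fixed point that satisfies one explicit inequality. Attracting and repelling foci are dual, while for a flip saddle the Farey rule fails and is replaced by another. The proof rests on the convexity of $-\log\cos$. We also prove Simpson's conjecture on the regions of constant rotation number, show that the maximum return time obeys a cube-root limit law near the area-preserving case, and give a sharp criterion for a region boundary to separate circle-map dynamics from robust chaos.
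\end{abstract}

\section{Introduction}

A border-collision bifurcation takes place when a fixed point of a piecewise-smooth map meets a switching manifold. For continuous planar maps, the leading-order dynamics are generically those of the normal form \cite{NuYo92}
\begin{equation}
(x,y) \mapsto \begin{cases}
(\tau_L x + y + \mu,\ -\delta_L x), & x \le 0,\\
(\tau_R x + y + \mu,\ -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:bcnf}
\end{equation}
Grazing-sliding bifurcations of Filippov systems force one determinant to vanish \cite{DiKo02}. Following \cite{Si26} we take $\delta_L=0$ and $\mu=1$, and call the resulting map $f$. It collapses the left half-plane onto the $x$-axis, so it can be studied through the first return map $g$ on this axis.

Kowalczyk \cite{Ko05} used such a reduction to find robust chaos. Szalai and Osinga \cite{SzOs08,SzOs09} studied invariant polygons of $f$ and the circle maps on them, and the bifurcation structure is surveyed in \cite{Si24}. The configuration of $g$ was described by Simpson \cite{Si26} under the hypotheses $\delta_R>1$ and $\delta_R>\tau_R^2/4$. He proved that there is a fraction $\frac mp$ whose iterated Farey parents list the return times on $(-\infty,1]$ in order, and gave an algorithm that computes it.

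The purpose of this paper is to remove both hypotheses and to identify the fraction. Theorems \ref{th:focus} and \ref{th:real} give the configuration of $g$, on the whole line, for every $(\tau_L,\tau_R,\delta_R)\in\mathbb R^3$. We then address three matters left open in \cite{Si26}: the conjectured way in which the $\frac mp$-regions meet $\delta_R=1$, the asymptotics near this line, and the numerical observation that some region boundaries are boundaries of chaos.

The region boundaries have appeared before in another setting. They are arcs of roots of trinomials. Dubuc and Malik \cite{DuMa92} showed that such arcs, organised by Farey fractions, govern the number of vertices of the convex hull of the powers of a complex number. They also occur in the spectral theory of stochastic matrices \cite{Ki92,VeGi26}. The nested arrangement of arcs in Theorem \ref{th:regions}(i) should therefore be credited to that literature, although we derive it independently. When $\delta_R=1$ our problem concerns return times of a rigid rotation, a classical subject \cite{Sl67}. Treating such times as lattice points in a convex set is an idea we take from work on the three gap theorem \cite{MaSt17}.

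The main results are stated in \S\ref{sec:main}. Section \ref{sec:Farey} collects facts about Farey fractions, and \S\ref{sec:arg} proves Theorem \ref{th:focus}. Section \ref{sec:more} treats the parameter regions, the size of the maximum return time, bifurcations, and $\delta_L>0$. Section \ref{sec:conc} lists what remains open. Theorem \ref{th:real} is proved in Appendix \ref{app:real}.

\section{Main results}
\label{sec:main}

\subsection{First return}

For $x\in\mathbb R$, let $N(x)$ be the least $n\ge1$ for which $f^n(x,0)$ lies on the $x$-axis, with $N(x)=\infty$ if there is none. If $n=N(x)$ is finite, define $g(x)$ by $f^n(x,0)=(g(x),0)$. Put
\[
I_n=\{x\in\mathbb R \mid N(x)=n\},\qquad n=1,2,\ldots,\infty .
\]
We will see that each non-empty $I_n$ is an interval or a point. The {\em configuration} of $g$ is the list of the $n$ with $I_n\neq\varnothing$, in the left-to-right order of these sets.

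Define affine functions of $x$ by
\begin{equation}
u_0=0,\qquad u_1=x,\qquad u_{n+1}=\tau_Ru_n-\delta_Ru_{n-1}+1.
\label{eq:u}
\end{equation}
Let $A_n$ be the slope of $u_n$, and let $z_n$ be its zero when $A_n\ne0$. Up to and including its first visit to $x\le0$, the orbit of $(x,0)$ consists of the points $(u_n,-\delta_Ru_{n-1})$. So if $\delta_R\neq0$, then
\begin{equation}
N(x)=\min\{n\ge1\mid u_n(x)\le0\},
\label{eq:N}
\end{equation}
and on $I_n$ the map $g$ equals
\begin{equation}
g_n=u_{n+1}+(\tau_L-\tau_R)u_n, \qquad\text{with slope}\quad s_n=\tau_LA_n-\delta_RA_{n-1}.
\label{eq:gn}
\end{equation}
In particular the configuration does not depend on $\tau_L$.

\subsection{Complex eigenvalues}

Suppose $\delta_R>\tau_R^2/4$. Write the eigenvalues of the right piece of $f$ as $\re^{\kappa\pm\ri\phi}$, with $\kappa=\frac12\log\delta_R$ and $\phi\in(0,\pi)$, and put
\[
\rho=\frac{\phi}{2\pi},\qquad k=\left\lfloor\frac\pi\phi\right\rfloor+1 .
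\]
The left and right Farey parents of an irreducible fraction $v=\frac mp$ are denoted $v^\pm=\frac{m^\pm}{p^\pm}$, see \S\ref{sec:Farey}. The {\em Farey path} of $\rho$ consists of all $v\in(0,\frac12)$ with $v^-<\rho<v^+$, ordered by denominator. Let
\begin{equation}
\ee_v=p\phi-2\pi m,\qquad
\gamma_v=\arctan\left(\tanh\frac{|\kappa|p}{2}\,\cot\frac{|\ee_v|}{2}\right),
\label{eq:gamma}
\end{equation}
where $\gamma_v$ is used only when $0<|\ee_v|<2\pi$. For $v$ on the path, let
\begin{equation}
W_v=\frac{|\ee_{v^-}|+|\ee_{v^+}|}{2}-\gamma_{v^-}-\gamma_{v^+}.
\label{eq:W}
\end{equation}
As in \cite{Si26}, for $\frac mp<\frac1k$ we let $D[m,p;k]$ list the denominators of $\frac mp$, its iterated left parents down to $\frac01$, and its iterated right parents up to $\frac1k$, with the fractions arranged in increasing order.

\begin{theorem}
\label{th:focus}
Let $\delta_R>\tau_R^2/4$.
\begin{enumerate}
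\item Suppose $\delta_R\neq1$ or $\rho$ is rational. Then the Farey path of $\rho$ has a last fraction $v=\frac mp$ with $W_v>0$, and $v<\frac1k$. If $\delta_R\ge1$, the configuration of $g$ is $D[m,p;k]$. If $\delta_R<1$, it is the same list with $p$ replaced by $\infty$. In both cases the set in the position of $p$ is $(z_{p^-},z_{p^+})$.
\item Suppose $\delta_R=1$ and $\rho$ is irrational. Arrange in increasing order $\rho$, $\frac01$, $\frac1k$, and all fractions on the path that are less than $\frac1k$. The configuration is the list of their denominators, with $\infty$ in the position of $\rho$, and $I_\infty=\{\frac12\}$.
\end{enumerate}
For each entry $n$ to the left of the central one, $z_n$ is the largest point of $I_n$. For each entry to its right, $z_n$ is the smallest point of $I_n$.
\end{theorem}

In case (i) we call $\frac mp$ the {\em rotation number}.

\subsection{Real eigenvalues}

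\begin{theorem}
\label{th:real}
Let $\delta_R\le\tau_R^2/4$. If $\delta_R=0$, the configuration is $(1)$. If $\delta_R\neq0$ and $\tau_R\ge0$, it is $(1,\infty)$. Otherwise write the eigenvalues as $-\lambda$ and $\nu$, where $-\lambda\le\nu<\lambda$ and $\nu\ne0$. Then the configuration is as follows.
\[
\begin{array}{llll}
 & \text{eigenvalues} & \text{configuration} & j \text{ is the least odd number with}\\ \hline
{\rm a)} & \lambda\le1,\ \nu>0 & (1,\infty,2) & \\
{\rm b)} & \lambda<1,\ \nu<0 & (1,3,\ldots,j,\infty,2) & z_{j+2}\le z_j\\
{\rm c)} & \lambda=1,\ -1<\nu<0 & (1,3,5,\ldots,\infty,2) & \\
{\rm d)} & \lambda>1,\ \nu>-1 & (1,j,j+2,\ldots,\infty,\ldots,6,4,2) & z_j>0\\
{\rm e)} & \nu=-1 & (1,3,5,\ldots,2) & \\
{\rm f)} & \nu<-1 & (1,3,\ldots,j,2) & z_j\ge z_2
\end{array}
\]
The lists in (c), (d) and (e) are infinite.
\end{theorem}

\subsection{Remarks and example}

The existence theorem of \cite{Si26} is the case $\delta_R>1$ of Theorem \ref{th:focus}, restricted to $x\le1$. The restriction deletes the entries after $N(1)$. It leaves $I_p$ intact by Lemma \ref{le:core}, so the two rotation numbers agree.

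Since $W_v$ is even in $\kappa$, the rotation number is invariant under
\[
(\tau_R,\delta_R)\mapsto(\tau_R/\delta_R,\ 1/\delta_R).
\]
An attracting focus thus has the same configuration as its repelling dual, except that the slowest interval never returns. The Farey rule does not extend to all parameters: in case (d), which includes the flip saddle, every even return time occurs.

For example, take $(\tau_R,\delta_R)=(-1.75,1.03)$. Then $\rho\approx0.4154$ and $k=2$, and the path begins $\frac13,\frac25,\frac37,\frac5{12},\frac7{17}$. Here $W_{5/12}\approx0.21$ and $W_{7/17}\approx-0.95$. So the configuration is $(1,3,5,12,7,2)$, as found in \cite{Si26}. At the dual point it is $(1,3,5,\infty,7,2)$.

\section{Farey constructs}
\label{sec:Farey}

\subsection{Parents, paths and candidates}

We use the following standard facts, see \cite{HaWr08}. Identify an irreducible fraction $\frac mp$ with the vector $(m,p)$, and let $+$ denote vector addition. Each $v\in(0,1)$ is $v^-+v^+$ for a unique pair of fractions $v^-<v^+$ in $[0,1]$ with $m^+p^--m^-p^+=1$. These are its {\em parents}, and they form a basis of $\mathbb Z^2$. Its {\em children} are $v^-+v$ and $v+v^+$. The Farey path of $\rho$ starts at $\frac13$, and each term is followed by its child on the side of $\rho$. The path ends if it reaches $\rho$. If $\rho$ is irrational, both parents are replaced infinitely often.

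For any $w=(m,n)\in\mathbb Z^2$, put $\ee_w=n\phi-2\pi m$ and call $n$ the {\em time} of $w$. Then $\ee_w$ is additive in $w$. For $v$ on the path we abbreviate $\ee^\pm=\ee_{v^\pm}$, so that
\begin{equation}
\ee^+<0<\ee^-,\qquad \ee_v=\ee^-+\ee^+,\qquad p^+\ee^-+p^-|\ee^+|=2\pi .
\label{eq:det}
\end{equation}

We have $(k-1)\phi\le\pi<k\phi<2\pi$, so the path begins $\frac13,\frac14,\ldots,\frac1{k+1}$. Let $v_1=\frac1{k+1}$, and let $v_2,v_3,\ldots$ be the later terms. We call
\[
\tfrac01,\ \tfrac1k,\ v_1,\ v_2,\ \ldots
\]
the {\em candidates}. The first two are the parents of $v_1$ and have $|\ee|<\pi$. To get the parents of $v_{j+1}$ from those of $v_j$, we replace by $v_j$ the parent whose $\ee$ has the same sign as $\ee_{v_j}$. This increases the time and decreases $|\ee|$. Hence every candidate has $|\ee|<\pi$. Also $D[m,p;k]$, for $v_j=\frac mp$, lists the times of the candidates up to $v_j$ in the numerical order of the fractions.

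\begin{lemma}
\label{le:split}
Suppose $w$ has positive time, satisfies $|\ee_w|<\pi$, and is not a candidate. Then $w=w'+w''$, where $w'$ and $w''$ have positive times and $\ee_{w'}\ee_{w''}\ge0$.
\end{lemma}

\begin{proof}
Let $n$ be the time of $w$. A vector with $|\ee|<\pi$ is determined by its time, so no candidate has time $n$. If $n<k$, then $w=(0,n)$ with $n\ge2$, and we take $w'=(0,1)$. If the path ends at a fraction with time less than $n$, we take this fraction as $w'$, since it has $\ee=0$.

Otherwise let $v$ be the first $v_j$ with time greater than $n$. Then $p^\pm<n<p^-+p^+$. Write $w=\alpha v^-+\beta v^+$ with integers $\alpha,\beta$. Exactly one of them is positive. If it is $\alpha$, take $w'=v^-$, so that $\ee_{w''}=(\alpha-1)\ee^-+\beta\ee^+\ge0$. If it is $\beta$, take $w'=v^+$.
\end{proof}

\subsection{Monotonicity of $W$}

\begin{lemma}
\label{le:W}
\begin{enumerate}
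\item For each $v$ on the path there is $K_v(\rho)\in(0,\infty]$ such that $W_v>0$ if and only if $|\kappa|<K_v(\rho)$. It is infinite exactly when $\ee^-+|\ee^+|\ge\pi$, which holds for $v=\frac13,\ldots,\frac1{k+1}$. If it is finite, it is the only positive zero of $W_v$ as a function of $\kappa$.
\item $W_{v_j}$ is strictly decreasing in $j$. If $\kappa\neq0$ and $\rho$ is irrational, it tends to $-\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0<|\ee_w|<\pi$, then $\gamma_w$ increases strictly from $0$ towards $\frac12(\pi-|\ee_w|)$ as $|\kappa|$ goes from $0$ to $\infty$. So if $|\ee^\pm|<\pi$, then $W_v$ decreases strictly from a positive value towards $\ee^-+|\ee^+|-\pi$. By \eqref{eq:det} we always have $\ee^-<\pi$. If $|\ee^+|\ge\pi$, then $\gamma_{v^+}\le0$, and $W_v>0$ for all $\kappa$. For $v=\frac1n$ with $n\le k+1$, we have $\ee^-+|\ee^+|=2\pi-(n-2)\phi\ge\pi$. This proves (i).

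Replacing a parent by $v_j$ decreases $|\ee|$ and does not decrease $\gamma$, so $W$ decreases. If $\rho$ is irrational, then $p^\pm\to\infty$, so $\ee^\pm\to0$ by \eqref{eq:det}. If also $\kappa\ne0$, then $\gamma_{v^\pm}\to\frac\pi2$.
\end{proof}

\section{Main arguments}
\label{sec:arg}

We first express the condition $u_n\le0$ through a convex function. Convexity shows that only candidates can supply return times. An addition formula then decides which of them do. Throughout this section $\delta_R>\tau_R^2/4$ and $\sigma={\rm sgn}(\kappa)$.

\subsection{An angular coordinate}

Let $X=1/(1-\tau_R+\delta_R)>0$. The solutions of \eqref{eq:u} are
\begin{equation}
u_n=X\left(1-\re^{\kappa n}\,\frac{\cos(n\phi+\theta)}{\cos\theta}\right),\qquad |\theta|<\frac\pi2,
\label{eq:utheta}
\end{equation}
where $x=X(1-\re^\kappa\cos\phi+\re^\kappa\sin\phi\tan\theta)$. This is an increasing bijection from $(-\frac\pi2,\frac\pi2)$ to $\mathbb R$, so we may use $\theta$ in place of $x$.

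Let $H=-\log\cos$ on $(-\frac\pi2,\frac\pi2)$, where it is strictly convex, and let $H=+\infty$ elsewhere. For $w$ with time $n$, put
\[
\Phi_w(\theta)=H(\theta+\ee_w)-H(\theta)-\kappa n .
\]
We say that $w$ is {\em active} at $\theta$ if $\Phi_w(\theta)\le0$. This forces $|\ee_w|<\pi$. By \eqref{eq:utheta}, $u_n\le0$ if and only if some vector with time $n$ is active. Directly from the definition,
\begin{equation}
\Phi_{w+w'}(\theta)=\Phi_w(\theta)+\Phi_{w'}(\theta+\ee_w)\qquad\text{whenever } |\theta+\ee_w|<\tfrac\pi2 .
\label{eq:cocycle}
\end{equation}

\begin{lemma}
\label{le:threshold}
Let $w$ be a candidate. If $\ee_w=0$, then $w$ is active everywhere when $\kappa\ge0$, and nowhere when $\kappa<0$. If $\ee_w\ne0$, put
\[
\theta_w=\sigma\,{\rm sgn}(\ee_w)\,\gamma_w-\tfrac12\ee_w .
\]
Then $\theta_w$ and $\theta_w+\ee_w$ lie in $(-\frac\pi2,\frac\pi2)$, and $\Phi_w(\theta)$ has the sign of $\ee_w(\theta-\theta_w)$.
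\end{lemma}

\begin{proof}
The first claim is clear. The inclusions follow from $\gamma_w<\frac12(\pi-|\ee_w|)$. With $\theta=\psi-\frac12\ee_w$, the equation $\cos\theta=\re^{\kappa n}\cos(\theta+\ee_w)$ becomes $\tan\psi\tan\frac{\ee_w}2=\tanh\frac{\kappa n}2$. So $\Phi_w(\theta_w)=0$. By strict convexity, $\Phi_w$ is strictly increasing where finite if $\ee_w>0$, and strictly decreasing if $\ee_w<0$. It is infinite only on the side of $\theta_w$ where it is positive.
\end{proof}

The {\em threshold} $\theta_w$ corresponds to $x=z_n$.

\subsection{Only candidates can return first}

\begin{lemma}
\label{le:first}
Fix $\theta$ and $\Lambda\ge0$. If $w$ has the least positive time among the vectors with $\Phi_w(\theta)\le\Lambda$, then $w$ is a candidate.
\end{lemma}

\begin{proof}
If not, split $w=w'+w''$ by Lemma \ref{le:split}. Since $\ee_{w'}\ee_{w''}\ge0$, convexity gives
\[
H(\theta+\ee_{w'})+H(\theta+\ee_{w''})\le H(\theta)+H(\theta+\ee_w).
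\]
Thus $\Phi_{w'}(\theta)+\Phi_{w''}(\theta)\le\Lambda$. As $\Lambda\ge0$, one of the two terms is at most $\Lambda$. This contradicts the minimality of the time of $w$.
\end{proof}

Taking $\Lambda=0$, we see that $N$ is the time of the first active candidate, and is infinite if there is none.

\subsection{One step along the path}

For $v=v_j$, write $\theta^\pm=\theta_{v^\pm}$ and $\Gamma_v=\gamma_{v^-}+\gamma_{v^+}$. Then
\begin{equation}
\theta^+-\theta^-=\tfrac12(\ee^--\ee^+)-\sigma\Gamma_v .
\label{eq:length}
\end{equation}
This is at least $W_v$, and equals $W_v$ when $\kappa\ge0$.

\begin{lemma}
\label{le:step}
Let $v=v_j$. If $\ee_v>0$, then $\theta_v-\theta^-$ and $\theta^+-\theta_v$ have the signs of
\[
\tfrac12|\ee_v|+\sigma\Gamma_v\qquad\text{and}\qquad\tfrac12|\ee_v|-\sigma\Gamma_v,
\]
respectively. If $\ee_v<0$, the two are interchanged. In both cases $W_{v_{j+1}}$ has the sign of $\frac12|\ee_v|-\Gamma_v$.
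\end{lemma}

\begin{proof}
By \eqref{eq:cocycle},
\[
\Phi_v(\theta^-)=\Phi_{v^+}(\theta^-+\ee^-),\qquad \Phi_v(\theta^+)=\Phi_{v^-}(\theta^++\ee^+).
\]
By Lemma \ref{le:threshold} and \eqref{eq:length}, these have the signs of
\[
\theta^+-\theta^--\ee^-=-\tfrac12\ee_v-\sigma\Gamma_v,\qquad
\theta^+-\theta^-+\ee^+=\tfrac12\ee_v-\sigma\Gamma_v .
\]
Applying Lemma \ref{le:threshold} to $v$ gives the first two claims.

If $\kappa\ge0$, then \eqref{eq:length} for $v_{j+1}$ shows that $W_{v_{j+1}}$ equals $\theta^+-\theta_v$ when $\ee_v>0$, and $\theta_v-\theta^-$ when $\ee_v<0$. This proves the last claim for $\kappa\ge0$. Both quantities in that claim are even in $\kappa$, so it holds for all $\kappa$.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem \ref{th:focus}]
Let $J_j$ be the interval $(\theta^-,\theta^+)$ belonging to $v_j$. Since $W_{v_1}>0$, the interval $J_1$ is non-empty. By Lemmas \ref{le:threshold} and \ref{le:first}, $N=1$ to its left and $N=k$ to its right, endpoints included. Neither $\frac01$ nor $\frac1k$ is active on $J_1$.

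Suppose that no candidate before $v_j$ is active on $J_j$, and that $v_{j+1}$ exists with $W_{v_{j+1}}>0$. By Lemma \ref{le:step}, $\theta_{v_j}\in J_j$. If $\ee_{v_j}>0$, then $v_j$ is the first active candidate on $(\theta^-,\theta_{v_j}]$, and the rest of $J_j$ is $J_{j+1}$. If $\ee_{v_j}<0$, the same holds with $[\theta_{v_j},\theta^+)$. In both cases no candidate before $v_{j+1}$ is active on $J_{j+1}$. By induction, each step removes one interval from the end of $J_j$ that lies on the same side as $v_j$ does of $\rho$. So these intervals are ordered as the fractions are.

In case (ii), $W_{v_j}>0$ for all $j$ and the process continues forever. The thresholds $-\frac12\ee_{v_j}$ tend to $0$ from both sides. Only $\theta=0$ remains, and this is $x=\frac12$.

In case (i), Lemma \ref{le:W} provides a last index $M$ with $W_{v_M}>0$, and the induction reaches $J_M$. It remains to find $N$ on $J_M$.

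Let $\kappa\ge0$. If $\ee_{v_M}=0$, then $v_M$ is active everywhere. Otherwise $W_{v_{M+1}}\le0$. Lemma \ref{le:step} then gives $\theta_{v_M}\ge\theta^+$ if $\ee_{v_M}>0$, and $\theta_{v_M}\le\theta^-$ if $\ee_{v_M}<0$. So $v_M$ is active throughout $J_M$, and $N=p$ there.

Let $\kappa<0$, and consider any $j\ge M$. If $\ee_{v_j}=0$, then $v_j$ is the last candidate and is never active. Otherwise $W_{v_{j+1}}\le0$, so $\frac12|\ee_{v_j}|+\sigma\Gamma_{v_j}\le0$. Now Lemma \ref{le:step} gives $\theta_{v_j}\le\theta^-$ if $\ee_{v_j}>0$, and $\theta_{v_j}\ge\theta^+$ if $\ee_{v_j}<0$. Thus $v_j$ is inactive on $J_j$, and $J_{j+1}\supset J_j$. Hence no candidate is active on $J_M$, and $N=\infty$ there.
\end{proof}

\section{Additional results}
\label{sec:more}

\subsection{Parameter regions}

Let $\cR_v$ be the set of $(\rho,\kappa)$ with $\kappa>0$ at which the rotation number is $v$. For $\kappa<0$ the picture is the mirror image. When $\kappa>0$, the equation $W_v=0$ gives $\theta^-=\theta^+$, so that $1$, $\zeta^{p^-}$ and $\zeta^{p^+}$ are collinear, where $\zeta=\re^{\kappa+\ri\phi}$. This is the link with the trinomial arcs of \cite{DuMa92}.

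\begin{theorem}
\label{th:regions}
Let $v=\frac mp\in(0,\frac12)$ be irreducible.
\begin{enumerate}
\item $\cR_v$ consists of the points with $v^-<\rho<v^+$, $\kappa>0$ and $K_{v'}(\rho)\le\kappa<K_v(\rho)$. Here $v'$ is the child of $v$ on the side of $\rho$, and the bound involving $v'$ is omitted if $\rho=v$.
\item Let $w$ be a parent of $v$ with denominator $q\ge3$. As $h=|\rho-w|\to0$ with $\rho\in(v^-,v^+)$,
\[
K_v(\rho)=2\pi\tan\left(\tfrac\pi q\right)h+2\pi^2(3q-2p)\sec^2\left(\tfrac\pi q\right)h^2+O(h^3).
\]
\item The closure of $\cR_v$ meets $\kappa=0$ exactly at $\rho\in\{v^-,v,v^+\}\setminus\{0,\frac12\}$.
\end{enumerate}
\end{theorem}

Part (iii) proves the conjecture in \cite[\S6]{Si26} and settles the cases excluded from it. By (ii), $\cR_v$ reaches $\rho=v$ as a wedge whose sides have slopes $\pm2\pi\tan\frac\pi p$. It reaches a parent with $q\ge3$ as a cusp of thickness asymptotic to $4\pi^2q\sec^2(\frac\pi q)h^2$.

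\begin{proof}
Part (i) is immediate from Theorem \ref{th:focus} and Lemma \ref{le:W}.

For (ii), the other parent has denominator $q'=p-q$. By \eqref{eq:det}, the values of $|\ee|$ for the two parents are $2\pi qh$ and $2\pi/q-2\pi q'h$. Put $\kappa=2\pi ht$. Then $W_v$ extends analytically in $(h,t)$ to $h=0$, and
\[
W_v=\frac\pi q-\arctan t+\pi h\left(q-q'-q't\cot\frac\pi q\right)+O(h^2).
\]
By the implicit function theorem, $W_v$ vanishes at
\[
t=\tan\tfrac\pi q+\pi(q-2q')\sec^2\left(\tfrac\pi q\right)h+O(h^2).
\]
Since $q-2q'=3q-2p$, this is (ii).

The point $v$ is a limit by (i). A parent with $q\ge3$ is a limit by (ii), applied to $v$ and $v'$. At any $\rho_0\in(v^-,v^+)$ other than $v$, we have $W_{v'}>0$ near $(\rho_0,0)$, so $\rho_0$ is not a limit. If $v^-=\frac01$, then $K_{v'}=\infty$ for small $\rho$, so $0$ is not a limit.

Finally let $v^+=\frac12$, and let $\eta=\pi-\phi$ be small. The parents of $v'$ are $v$ and $\frac12$, with $\ee_v=\pi-p\eta$ and $\ee_{1/2}=-2\eta$. Using $\gamma_v<\frac12p\eta$, we get
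\[
W_{v'}>\arctan(\coth\kappa\,\tan\eta)-(p-1)\eta .
\]
This is positive for all small $\eta>0$ whenever $\coth\kappa\ge p$. So $\frac12$ is not a limit.
\end{proof}

\subsection{The size of the maximum return time}

As $\delta_R$ decreases to $1$, the maximum return time $p$ is typically of order $(\delta_R-1)^{-1/3}$. The proof uses Farey statistics in the manner of the smallest denominator problem \cite{Ma23}.

\begin{theorem}
\label{th:law}
Let $\rho$ be uniformly distributed on $(0,\frac12)$, and let $\frac mp$ be the rotation number. For every $T>0$,
\[
\lim_{\kappa\to0}\ \mathbb P\left(p\le T|\kappa|^{-1/3}\right)=F(T)=\frac6{\pi^2}\iiint\frac{d\xi\,d\eta\,dt}{\xi\eta},
\]
where the integral is over all $\xi,\eta,t\in(0,1)$ with
\[
\xi+\eta>1,\qquad 2\pi^2t(1-t)\big(t\xi+(1-t)\eta\big)\le T^3\xi^2\eta^2 .
\]
The function $F$ is continuous, with $F(0^+)=0$ and $F(\infty)=1$.
\end{theorem}

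\begin{proof}
Let $Q=T|\kappa|^{-1/3}\ge2$, and let $\rho$ be irrational. Among the fractions with denominator at most $Q$, take the two adjacent to $\rho$, with denominators $a$ on the left and $b$ on the right. They are the parents of the first fraction $v$ on the path with denominator greater than $Q$. By Lemma \ref{le:W}, $p\le Q$ if and only if $W_v\le0$.

Write $\rho=v^-+\frac t{ab}$, so that $\ee^-=2\pi t/b$ and $|\ee^+|=2\pi(1-t)/a$. Adjacent pairs in $[0,1]$ correspond bijectively to coprime $(a,b)$ with $a,b\le Q<a+b$. Reflection in $\frac12$ acts by $(a,b,t)\mapsto(b,a,1-t)$, which preserves $W_v$. Hence
\[
\mathbb P(p\le Q)=\sum_{(a,b)}\frac1{ab}\,{\rm Leb}\{t\in(0,1)\mid W_v\le0\}.
\]
With $(a,b)=Q(\xi,\eta)$, we have, uniformly on compact subsets of $\xi,\eta>0$ and $0<t<1$,
\[
QW_v\to\pi\left(\frac t\eta+\frac{1-t}\xi\right)-\frac{T^3\xi\eta}{2\pi t(1-t)} .
\]
The zero set of this limit has measure zero.

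The masses $\frac1{ab}$ placed at $(a/Q,b/Q)$ sum to $1$. Coprime pairs have density $6/\pi^2$, so these measures converge vaguely to $\frac6{\pi^2}\frac{d\xi\,d\eta}{\xi\eta}$ on the triangle $\xi,\eta<1<\xi+\eta$. The limit has mass
\[
-\frac6{\pi^2}\int_0^1\frac{\log(1-\xi)}{\xi}\,d\xi=1,
\]
so no mass escapes, and the formula follows. The properties of $F$ follow by dominated convergence.
\end{proof}

\subsection{Bifurcations}

Here $\delta_R>1$ and $\delta_R>\tau_R^2/4$. We call $g$ {\em circle-like} on an interval if its restriction is a first return map of an orientation-preserving, piecewise-linear circle homeomorphism. The dynamics are then mode-locked or quasiperiodic, by Denjoy's theorem for such maps \cite{He79}. We call $g$ {\em chaotic} on a compact interval if it maps the interval into itself, and some iterate of the restriction has all slopes of modulus at least $2$. Then the interval contains no stable periodic orbit and carries an absolutely continuous invariant measure \cite{LaYo73}.

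Let $v=\frac mp$ have a child $v'$, and let $\cS$ be the surface $\kappa=K_{v'}(\rho)<\infty$ in $(\tau_L,\tau_R,\delta_R)$-space. It separates the {\em $v$-side}, $\kappa>K_{v'}$, from the {\em $v'$-side}, $\kappa<K_{v'}$. Let $a$ be the denominator of the parent common to $v$ and $v'$, and let $b=p-a$. The slopes $s_n$ are given by \eqref{eq:gn}.

\begin{theorem}
\label{th:bif}
Consider a point of $\cS$ at which $s_a>0$ and $s_p>0$. At all nearby parameters on the $v'$-side, $g$ is circle-like on an interval. On the $v$-side the following hold, where the inequalities are evaluated at the given point.
\begin{enumerate}
\item If $s_b>0$, then $g$ is circle-like on an interval at all nearby parameters.
\item If $s_as_b<-s_p$, then $g$ is chaotic on an interval at all nearby parameters.
\item If $-s_p<s_as_b<0$, then $g$ has an invariant interval, constructed as in (ii), at all nearby parameters. It contains an asymptotically stable periodic orbit at some parameters arbitrarily close to the given point.
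\end{enumerate}
\end{theorem}

Thus the inequality in (ii) is sharp. For example, the boundary between the $\frac13$ and $\frac14$ regions is $\tau_R=-1$, where $(a,b,p)=(1,2,3)$ and
\[
s_1=\tau_L,\qquad s_2=-\tau_L-\delta_R,\qquad s_3=\tau_L(1-\delta_R)+\delta_R .
\]
Case (ii) applies whenever $\tau_L\ge1$ and $s_3>0$. For $\tau_L=1.2$ this is the range $1<\delta_R<6$. Chaos along this line is seen numerically in \cite{Si26}, and its onset along curves of shrinking points is reported in \cite{Si24}.

We first locate the relevant interval. The circle map in the next lemma is essentially that of Szalai and Osinga \cite{SzOs08,SzOs09}.

\begin{lemma}
\label{le:core}
Let the rotation number be $v=\frac mp$. Put $a=p^-$, $b=p^+$, $c=g_b(z_b)$ and $d=g_a(z_a)$. Then $c$ and $d$ do not depend on $\tau_L$, and
\begin{enumerate}
\item $c\le z_a<z_b\le d\le1$, $\ g_p(z_a)=g_b(d)$ and $g_p(z_b)=g_a(c)$;
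\item $u_n>0$ on $[c,z_a]$ for $0<n<a$, and on $[z_b,d]$ for $0<n<b$, so these intervals lie in $I_a$ and $I_b$;
\item if $s_a,s_b>0$, then $g$ is circle-like on $[c,d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_a(z_a)=0$, we have $d=u_{a+1}(z_a)=1-\delta_Ru_{a-1}(z_a)\le1$. The same reasoning applies to $c$, and \eqref{eq:u} gives
\begin{equation}
u_n(d)=u_{n+a}(z_a),\qquad u_n(c)=u_{n+b}(z_b),\qquad n\ge0 .
\label{eq:shift}
\end{equation}
This yields the two identities in (i). Also $u_p\le0$ on $[z_a,z_b]$, so $u_b(d)\le0$ and $u_a(c)\le0$. That is, $d\ge z_b$ and $c\le z_a$.

For (ii), let $w\ne v^\pm$ have time $n$ with $0<n<p$, and write $w=\alpha v^-+\beta v^+$. Exactly one coefficient is positive, say $\alpha$. Then $\ee_w=t\ee^-$ with $t>1$ and $n\le tp^-$. For $\theta\ge\theta^-$, either $\Phi_w(\theta)=\infty$, or strict convexity gives
\[
H(\theta+\ee_w)-H(\theta)>t\big(H(\theta+\ee^-)-H(\theta)\big)\ge t\kappa p^-\ge\kappa n .
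\]
The case $\beta>0$ is symmetric, so $w$ is inactive on $[\theta^-,\theta^+]$. Hence, for $0<n<p$, we have $u_n(z_a)>0$ unless $n=a$, and $u_n(z_b)>0$ unless $n=b$. With \eqref{eq:shift} this proves (ii) at the endpoints, which suffices because $u_n$ is affine.

For (iii), the slopes satisfy the homogeneous form of \eqref{eq:u} with $s_0=1$. So $s_n=\re^{\kappa n}\cos(n\phi+\chi)/\cos\chi$ for some $|\chi|<\frac\pi2$. If $s_a,s_b>0$, then $|\chi+\ee^\pm|<\frac\pi2$. Since $\ee^+<\ee_v<\ee^-$, also $s_p>0$. Thus $g$ maps $[c,z_a]$, $(z_a,z_b)$ and $[z_b,d]$ increasingly onto
\[
[g_a(c),d],\qquad (g_b(d),g_a(c)),\qquad [c,g_b(d)].
\]
Attach a copy of $(z_a,z_b)$ to the right of $d$, and close up to a circle. Send $(z_a,z_b)$ to its copy, send the copy onward by $g_p$, and use $g$ elsewhere. This is a circle homeomorphism whose first return map to $[c,d]$ is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bif}]
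On $\cS$ we have $W_v>0=W_{v'}$, and the latter gives $\Gamma_{v'}>\frac12|\ee_{v'}|$. Both inequalities persist nearby. By Lemma \ref{le:step}, the rotation number is therefore $v$ on $\cS$ and on the $v$-side, and $v'$ on the $v'$-side. The parents of $v'$ have denominators $a$ and $p$. So Lemma \ref{le:core}(iii) proves the claim about the $v'$-side, and also (i).

Now let $s_b<0$. We take $a=p^-$. The other case follows by reversing the $x$-axis, which only affects the directions of monotonicity in $\tau_L$ below. On $\cS$ we have $z_p=z_a$, so \eqref{eq:shift} gives $d=z_b$ and $c<z_a$. On the $v$-side we have $z_p<z_a$, so $d>z_b$.

Put $c'=g_b(d)=c+s_b(d-z_b)$ and $\ell(x)=g_a(x)-x$. Then
\begin{equation}
\ell(g_a(x))=s_a\ell(x),\qquad \ell(g_p(x))=s_p\ell(x)-C,
\label{eq:ell}
\end{equation}
where $C$ is the constant value of $g_p\circ g_a-g_a\circ g_p$. Evaluating at $z_a$ and using Lemma \ref{le:core}(i),
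\[
C=g_p(d)-g_a(c')=(s_p-s_as_b)(d-z_b).
\]
So $C=0$ on $\cS$, and $C>0$ on the $v$-side. On $\cS$ we have $\ell(z_a)=d-z_a>0$ and $g_p(z_a)=c$, so
\begin{equation}
\ell(d)=s_a\ell(z_a)>0,\qquad \ell(c)=s_p\ell(z_a)>0 .
\label{eq:ends}
\end{equation}

By continuity and Lemma \ref{le:core}(ii), at nearby parameters on the $v$-side we have $\ell>0$ on $[c',d]$ and $[c',z_a]\subset I_a$. The three pieces of $g$ on $[c',d]$ have images $[g_a(c'),d]$, $(c',g_a(c))$ and $[c',c]$. Hence $g$ maps $[c',d]$ into itself.

In the metric $|dx|/\ell(x)$, the piece $g_n$ stretches by $|s_n|\ell(x)/\ell(g_n(x))$. By \eqref{eq:ell}, this factor equals $1$ for $n=a$, and is uniformly greater than $1$ for $n=p$. For $n=b$, by \eqref{eq:ends}, it tends to $|s_b|s_a/s_p$ as the parameters approach the given point. In case (ii) this limit exceeds $1$. Since $g_a(x)\ge x+\min\ell$ on $[c',d]$, the number of consecutive visits to $I_a$ is bounded. As $\ell$ is bounded above and away from zero, the slopes of the iterates grow exponentially. This proves (ii).

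For (iii), first remain on $\cS$ and vary only $\tau_L$. This leaves $c$, $z_a$ and $d$ fixed. By \eqref{eq:ell}, $g_a$ and $g_p$ are translations in the coordinate $\int dx/\ell$. (This logarithmic change of variable is known for two-interval affine maps \cite{Bo93}.) So the map given by $g_a$ on $(c,z_a]$ and $g_p$ on $(z_a,d]$ is a rigid rotation, with steps
\[
\int_{z_a}^d\frac{dx}{\ell}\qquad\text{and}\qquad-\int_c^{z_a}\frac{dx}{\ell}.
\]
As $\tau_L$ increases, $\ell(z_a)$ is fixed and the slope of $\ell$ increases, because $A_a>0$. The ratio of the steps is therefore strictly monotone. After an arbitrarily small change of $\tau_L$, it is rational.

Then $d$ is periodic for the rotation. Since $g_p(d)=g_a(c)$, the $g$-orbit of $c$ has the form $c,\ldots,z_a,d$, with any intermediate points in $(c,z_a)\cup(z_a,d)$. Let $G$ be the composition of the affine maps $g_a$ and $g_p$ along this itinerary, regarded as a function of the parameters. At the chosen point, $G(c)=d$, and $G$ has slope $\ell(d)/\ell(c)=s_a/s_p$.

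We have $\partial g_n/\partial\tau_L=u_n\le0$ on $I_n$, with strict inequality at $c$, and all slopes along the itinerary are positive. So $G(c)-d$ changes sign as $\tau_L$ passes through the chosen value. Let $\bar x=\frac12(z_b+d)$. The continuous function $G(g_b(\bar x))-\bar x$ equals $G(c)-d$ on $\cS$. By the intermediate value theorem in $\tau_L$, it vanishes at points on the $v$-side arbitrarily close to the chosen point.

At such a point $\bar x\in(z_b,d)$, and the last point of its cycle is $g_a^{-1}(\bar x)<z_a$. The other points remain in the interiors of the correct $I_n$ by continuity. So $\bar x$ is periodic for $g$, with multiplier close to $s_as_b/s_p\in(-1,0)$.
\end{proof}

\subsection{A positive left determinant}

The set of return times does not require $\delta_L=0$.

\begin{proposition}
Suppose the hypotheses of Theorem \ref{th:focus}(i) hold with $\delta_R\ge1$. Consider \eqref{eq:bcnf} with $\mu=1$ and any $\delta_L\ge0$. Every point of the half-plane $x\le0$ returns to it, and the first return times that occur are exactly the entries of $D[m,p;k]$.
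\end{proposition}

\begin{proof}
The image of the half-plane contains the $x$-axis, so all the entries occur. Any image point $(x,y)$ has $y\ge0$. Until it returns, its orbit follows the recurrence in \eqref{eq:u} with $u_1=x$ and $u_0=-y/\delta_R\le0$. So \eqref{eq:utheta} holds for some $\theta$, with $\re^{\kappa n}$ replaced by $\re^{\Lambda+\kappa n}$, where $\re^\Lambda=1-u_0/X\ge1$. The return time is thus the least positive time of a vector with $\Phi_w(\theta)\le\Lambda$. It is at most $p$ by Theorem \ref{th:focus}, and it is the time of a candidate by Lemma \ref{le:first}.
\end{proof}

\section{Discussion}
\label{sec:conc}

Theorems \ref{th:focus} and \ref{th:real} complete the description of the configuration of $g$. For a focus, one inequality determines it, whether the focus attracts, repels or is neutral.

The dynamics of $g$ are less completely understood. Theorem \ref{th:bif} is local in parameter space. It requires $s_a,s_p>0$, and it concerns one invariant interval, so other attractors may coexist. We have not determined how far the chaos in case (ii) extends from the boundary, nor the arrangement of the periodicity regions in case (iii). The latter may be related to the structures that \cite{Si26} finds near curves where a slope vanishes, since case (iii) borders $s_b=0$.

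\appendix

\section{Real eigenvalues}
\label{app:real}

\begin{proof}[Proof of Theorem \ref{th:real}]
If $\delta_R=0$, every point maps to the $x$-axis. Now let $\delta_R\ne0$, so that $I_1=(-\infty,0]$. Suppose $\tau_R\ge0$ and $x>0$. If $\delta_R<0$, then \eqref{eq:u} has non-negative coefficients, so $u_n>0$ for all $n\ge1$. If $\delta_R>0$, both eigenvalues are positive, so $A_n>0$ and $u_n=A_nx+A_1+\cdots+A_{n-1}>0$. In both cases $N(x)=\infty$.

Now let $\tau_R<0$. Put $[n]_t=1+t+\cdots+t^{n-1}$ and $x^*=1/(1+\lambda)$. Substitution into \eqref{eq:u} verifies
\[
u_n=x^*[n]_\nu+(x-x^*)A_n,\qquad A_n=\sum_{i=0}^{n-1}(-\lambda)^i\nu^{n-1-i},
\]
and $A_n$ has sign $(-1)^{n-1}$. Let $R_n=[n]_\nu/|A_n|$. Then $u_n\le0$ is equivalent to
\[
x\le z_n=x^*(1-R_n)\quad(n\text{ odd}),\qquad x\ge z_n=x^*(1+R_n)\quad(n\text{ even}).
\]
So within each parity, only strict record minima of $R_n$ can be return times. Note that $R_n\to0$ if $\lambda>1$ and $\nu>-1$, because $\lambda>\max(1,|\nu|)$ or $|A_n|=n\lambda^{n-1}$.

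For even indices,
\[
R_{2r}=\frac{1+\nu}{\lambda-\nu}\cdot\frac{\sum_{i<r}(\lambda/\nu)^{2i}\lambda^{-2i}}{\sum_{i<r}(\lambda/\nu)^{2i}} .
\]
The second factor is a weighted average of $1,\lambda^{-2},\ldots,\lambda^{-2(r-1)}$. Hence $R_{2r}$ decreases strictly in case (d). In every other case it is non-decreasing, so $2$ is the only even record.

For odd indices, $R_n>0$ and $R_1=1$. For $t>0$, the function $\log[n]_t$ is strictly concave in $n$, while the logarithm of a sum of exponentials in $n$ is convex.

If $\nu>0$, then $R_n=(\lambda+\nu)[n]_\nu/(\lambda^n+\nu^n)$. For $\lambda\le1$ this is increasing, so $1$ is the only odd record. For $\lambda>1$ it is strictly log-concave and tends to $0$. It therefore decreases strictly once it falls below $1$, and the odd records are $1,j,j+2,\ldots$ with $j$ as in (d).

If $\nu=-\eta<0$, then
\[
R_n=\frac\eta{1+\eta}\cdot\frac{1+\eta^{-n}}{[n]_{\lambda/\eta}}
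\]
is strictly log-convex. For $\lambda<1$ it tends to $\infty$, so the odd records are $1,3,\ldots,j$ with $j$ as in (b). For $\lambda\ge1$ it converges, hence decreases strictly, and every odd index is a record. The limit is $(1-\eta)/(1+\eta)$ if $\lambda=1>\eta$, and $0$ otherwise.

It remains to combine the two parities. If $\nu>-1$, then all $R_n$ are positive. So odd returns occur only for $x<x^*$, even returns occur only for $x>x^*$, and $x^*\in I_\infty$. Every record is then a return time, which gives (a)--(d). If $\nu=-1$, then $z_2=x^*$, and the odd $z_n$ increase to $x^*$, which gives (e). If $\nu<-1$, then $0<z_2=-1/\tau_R<x^*$. The odd $z_n$ therefore reach or pass $z_2$ after finitely many steps, which gives (f).
\end{proof}

\end{document}
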